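\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pnum}{\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=2pt]}{\end{enumerate}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
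\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\hF}{\widehat{\mathfrak{F}}}
\newcommand{\bt}{\boxtimes}
\newcommand{\Rex}{\mathsf{Rex}}
\newcommand{\Rexf}{\mathsf{Rex}^{\mathsf f}}
\newcommand{\PRex}{\mathsf{PRex}^{\mathsf f}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\END}{\underline{\mathsf{End}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\Mfld}{\mathsf{Mfld}}
\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\Line}{\mathsf{Line}}
\newcommand{\SkAlg}{\mathsf{SkAlg}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}
\textbf{\large A Classification of Non-Semisimple Modular Functors\\[0.5ex] with Tangential Structure}
\end{center}
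\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We show that the algebras of observables suffice to construct and classify modular functors, without any use of handlebodies. For every tangential structure carried by the two-sphere, modular functors whose circle category is rigid with simple unit are equivalent to homotopy fixed points, for the structure group, of non-degenerate braided finite tensor categories. This covers oriented, unoriented, spin, pin and equivariant modular functors, and semisimplicity is never assumed. The construction works for all tangential structures, whereas uniqueness fails for framings. As a first application, a modular category that is a homotopy fixed point for orientation reversal has spaces of conformal blocks on all non-orientable surfaces. They are computed by a canonical crosscap object of twist $\pm 1$ whose squared Frobenius-Perron dimension is that of the category. As a second application, every non-degenerate braided finite tensor category, pivotal or not, has a canonical spin modular functor. In all cases, the non-zero spaces of conformal blocks of closed surfaces are the unique simple modules over the skein algebras.
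\end{abstract}

\tableofcontents

\section{Introduction and summary}

A modular functor assigns linear categories to circles and functors to surfaces, compatibly with gluing and with a projective action of mapping classes. Beyond semisimplicity, the basic examples are those built by Lyubashenko from modular categories \cite{Lyu95}. Brochier and Woike \cite{BW22} classify modular functors by a condition that compares the handlebodies bounding a given surface. Building on this, Woike \cite{Woi25} proves two results:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item Modular categories correspond to the modular functors that are strongly rigid, simple and admit a reflection equivariant structure.
\item These modular functors have a \emph{Heisenberg picture} in the sense of Alekseev and Schomerus \cite{AS96}: the space of conformal blocks of a closed surface is the unique simple module over the skein algebra.
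\end{itemize}

All of this concerns oriented surfaces. For other tangential structures, two new problems arise. First, handlebodies may not exist: the projective plane bounds no three-manifold, and the odd spin torus bounds no spin three-manifold. Second, a circle need not bound any surface. Its category, the \emph{twisted sector}, is then not part of the input and has to be constructed.

In this article we solve both problems by taking the Heisenberg picture as the starting point.

\subsection*{The classification}
Fix an algebraically closed field $k$ and a \emph{tangential structure}, i.e.\ a map $\xi:B\to BO(2)$ with $B$ connected. A \emph{$\xi$-modular functor} is a projective symmetric monoidal functor from the category of two-dimensional $\xi$-bordisms to finite linear categories (Definition~\ref{defmf}). Its value on the boundary of a disk is a braided category with a homotopy fixed point structure for the group $\Omega B$. We call such a datum a \emph{$\xi$-algebra}, and this particular one the \emph{disk algebra} of the modular functor. Following \cite{Woi25}, we denote by $\OO_\Sigma\in\int_\Sigma\A$ the quantum structure sheaf in factorization homology.

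\begin{reptheorem}{thmmain}
Let $\xi$ be a tangential structure.
\begin{pnum}
\item If the disk algebra of a $\xi$-modular functor is a finite tensor category, then its braiding is non-degenerate.
\item Every $\xi$-algebra $\A$ that is a finite tensor category with non-degenerate braiding is the disk algebra of a canonical $\xi$-modular functor $\F_\A$. For every compact $\xi$-surface $\Sigma$, there is an equivalence $\int_\Sigma\A\simeq\F_\A(\partial\Sigma)$ that sends $\OO_\Sigma$ to $\F_\A(\Sigma)$.
\item If $\mathbb S^2$ admits a $\xi$-structure, these constructions are mutually inverse equivalences of spaces
\[
\left\{\begin{array}{c}\text{$\xi$-modular functors whose disk}\\ \text{algebra is a finite tensor category}\end{array}\right\}
\simeq
\left\{\begin{array}{c}\text{non-degenerate braided}\\ \text{finite tensor categories}\end{array}\right\}^{h\Omega B}.
\]
\end{pnum}
\end{reptheorem}

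Part (iii) has the form of the cobordism hypothesis, but the cobordism hypothesis is not used in the proof. It implies that the disk algebra determines all twisted sectors and all projective mapping class group representations. No cyclic structure, ribbon structure, unimodularity or reflection equivariance is assumed. The condition on $\mathbb S^2$ cannot be dropped (Example~\ref{exframed}). Part (ii) extends the Heisenberg picture to all tangential structures (Theorem~\ref{thmheis}).

\subsection*{Reflection structures and non-orientable surfaces}
Reflection equivariance in \cite{Woi25} refers to orientation reversal combined with dualization, and every modular category admits it. One can also ask for a homotopy fixed point structure for the orientation reversal $\A\mapsto\bar\A$ alone. We call this a \emph{reflection structure}. It is exactly what is needed to leave the orientable world.

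\begin{reptheorem}{thmunor}
Let $\A$ be a modular category. Unoriented modular functors with underlying balanced braided category $\A$ are equivalent to reflection structures on $\A$. A reflection structure determines an object $\kappa\in\A$, unique up to isomorphism, with the following properties:
\begin{pnum}
\item The space of conformal blocks of a sphere with $c$ crosscaps and $n$ boundary circles labeled by $X_1,\dots,X_n$ is $\A(X_1\otimes\dots\otimes X_n\otimes\kappa^{\otimes c},I)^*$.
\item The moduli algebra of the M\"obius strip is $\kappa\otimes\kappa^\vee$, and $\FPdim(\kappa)^2=\FPdim(\A)$.
\item The twist satisfies $\theta_\kappa=\pm\id_\kappa$.
\end{pnum}
\end{reptheorem}

In particular, we obtain analogues of Lyubashenko's representations for non-orientable mapping class groups. For spin surfaces, no additional input is required at all: every non-degenerate braided finite tensor category has a canonical spin modular functor (Corollary~\ref{corspin}).

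\subsection*{Earlier work and the method}
In the semisimple case, there are constructions for spin surfaces by Blanchet and Masbaum \cite{BM96}, for surfaces with principal bundles by Kirillov and Prince \cite{KP08}, and, in the physics literature, for non-orientable surfaces by Barkeshli, Bonderson, Cheng, Jian and Walker \cite{BBCJW20}. The crosscap states of the last paper are the semisimple precursors of $\kappa$. We know of no earlier classification with general tangential structure beyond semisimplicity.

The idea that these theories live on the boundary of an invertible theory goes back to Walker and to Freed and Teleman; see \cite{FT14,Fre23}, and \cite{Hai25,Kin24} for non-semisimple developments. The invertibility of non-degenerate braided finite tensor categories is due to Brochier, Jordan, Safronov and Snyder \cite{BJSS21}, building on \cite{Shi19}. We use only their calculation for the annulus. The description of the Heisenberg picture by pointed bimodules is due to Scheimbauer \cite{Sch14} and Johnson-Freyd \cite{JF21}.

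The proof has four ingredients:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item The anomaly disappears once a surface is regarded as a base point of the category of its boundary. This gives a comparison map from factorization homology (Section~\ref{secobs}).
\item A finite monoidal category that is a tensor factor of an endomorphism category is itself an endomorphism category (Proposition~\ref{propbrauer}). This produces the twisted sectors.
\item A plumbing of two annuli forces the braiding to be non-degenerate (Proposition~\ref{propnondeg}).
\item A surgery argument, modeled on those of Schommer-Pries \cite{SP18}, spreads invertibility from the disk to all surfaces (Lemma~\ref{lemsurgery}). We apply it once for existence and once for uniqueness.
\end{itemize}

Rigidity of the disk algebra remains a hypothesis, and we do not discuss extensions to three-manifolds. We define modular functors through bordisms and extensions by lines, and we do not prove a formal comparison with the operadic definition of \cite{BW22}.

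\section{Preliminaries on finite categories and factorization homology}

\subsection{Finite linear categories}
Let $\Rex$ be the $(2,1)$-category of finitely cocomplete $k$-linear categories, right exact functors and natural isomorphisms. It is closed symmetric monoidal with product $\bt$, unit $\vect$ and internal hom $\Rex[-,-]$, and it has all colimits \cite{BZBJ18}. We write $\End(\M)=\Rex[\M,\M]$. A \emph{monoidal category} will always be an algebra in $\Rex$.

A category is \emph{finite} if it is equivalent to the finite-dimensional modules over a finite-dimensional algebra. Finite categories span $\Rexf\subset\Rex$. A \emph{finite tensor category} is a finite monoidal category that is rigid and has a simple unit $I$. We use the following facts.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt,topsep=2pt]
\item A finite category $\M$ is dualizable with dual $\M^\vee=\Rex[\M,\vect]$, so that $\N\bt\M^\vee\simeq\Rex[\M,\N]$. If $\M$ is the category of $R$-modules, then $\End(\M)$ is the category of $R$-bimodules \cite{FSS20}.
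\item The category $\vect$ is a retract of every non-zero finite category $\M$. Indeed, choose a simple object $s$ and use $k\mapsto s$ and $\M(-,s)^*$.
\item Let $\CC$ be a finite tensor category and $E\in\CC$ an algebra. The relative tensor product over $\CC$ of a finite module category $\M$ with the category of $E$-modules in $\CC$ is the category of $E$-modules in $\M$, naturally in $\M$; see \cite[Theorem~3.3]{DSPS19} and \cite[Section~4]{BZBJ18}. In particular, it is finite, and this operation preserves faithfulness of module functors.
\end{enumerate}
A braiding is \emph{non-degenerate} if every object that double braids trivially with all objects is a sum of copies of $I$.

\subsection{Tangential structures}
A $\xi$-structure on a surface is a lift along $\xi$ of the classifying map of its tangent bundle. We denote by $\Bord^\xi$ the symmetric monoidal $\infty$-category of closed one-manifolds, with a $\xi$-structure on a collar, and $\xi$-bordisms \cite{Lur09,CS19}. Every object $S$ has a dual $\bar S$. A bordism whose underlying manifold is a cylinder from the incoming to the outgoing boundary is invertible.

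Since $B$ is connected, there is only one $\xi$-disk up to isomorphism. We regard it as a bordism $D:\emptyset\to S_0$. We call $\xi$ \emph{spherical} if $\mathbb S^2$ admits a $\xi$-structure. In that case, the second hemisphere is a bordism $D':S_0\to\emptyset$.

Let $\Mfld^\xi$ be the symmetric monoidal $\infty$-category of compact $\xi$-surfaces and $\xi$-embeddings into the interior. Let $\Disk^\xi$ be its full subcategory of disjoint unions of disks. A \emph{$\xi$-algebra} is a symmetric monoidal functor $\A:\Disk^\xi\to\Rexf$.

The group $O(2)$ acts on the $2$-groupoid $\mathfrak E$ of braided monoidal categories in $\Rexf$, and
\begin{equation}\label{eqfixed}
\{\text{$\xi$-algebras}\}\simeq\operatorname{Map}_{/BO(2)}\big(B,\mathfrak E_{hO(2)}\big)=\mathfrak E^{h\Omega B};
\end{equation}
see \cite[Section~5.4.2]{LurHA} and \cite{AF15}. A reflection sends a braided category to its mirror $\bar\A$. A full rotation acts by the identity functor with the double braiding as monoidal structure. Hence $SO(2)$-fixed points are balanced braided categories \cite{SW03}. We call a $\xi$-algebra \emph{non-degenerate} if its underlying braided category is a finite tensor category with non-degenerate braiding.

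\subsection{A reminder on factorization homology}\label{secfh}
Factorization homology $\A\mapsto\int_{(-)}\A$ is left adjoint to the restriction of symmetric monoidal functors $\Mfld^\xi\to\Rex$ to $\Disk^\xi$. It agrees with $\A$ on disks. It also satisfies \emph{excision}: gluing along a collared one-manifold becomes a relative tensor product \cite[Section~3]{AF15}.

The empty embedding defines $\OO_\Sigma\in\int_\Sigma\A$, and $\SkAlg_\A(\Sigma)=\End(\OO_\Sigma)$ is the \emph{skein algebra}. For $S\in\Bord^\xi$, stacking of cylinders makes
\[
\CC_S:=\int_{S\times[0,1]}\A
\]
a monoidal category.

Suppose now that $\A$ is a finite tensor category. The category $\A$ of a band is a module over the category $\A\bt\A$ of its two ends. As such, it is the category of modules over the algebra $E=\END(I)\in\A\bt\A$. Up to the equivalences prescribed by the $\xi$-structure, $E$ is the canonical algebra $\int^X X^\vee\bt X$, so $\FPdim(E)=\FPdim(\A)$ \cite[Sections~6.2 and 7.9]{EGNO15}. Excision and (F3) show that $\int_\Sigma\A$ is finite whenever $\Sigma$ is built from disks and bands. In particular, every $\CC_S$ is finite.

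The category $\CC_{S_0}$ acts on $\int_D\A=\A$. We need the following description of this action.

\begin{proposition}[{\cite[Section~3.3]{BJSS21}, \cite{Shi19}}]\label{propbjss}
Let $\A$ be a braided finite tensor category, $\mathbb F=\int^X X^\vee\otimes X$ its canonical coend and $\mathbb A$ the dual end. The action functor $\CC_{S_0}\to\End(\A)$ is equivalent to induction from $\mathbb F$-modules to $\mathbb A$-modules along the Drinfeld map $\mathbb F\to\mathbb A$. The Drinfeld map is an isomorphism if and only if the braiding is non-degenerate.
\end{proposition}

\subsection{Modular functors}
Let $\Line$ be the Picard groupoid of one-dimensional vector spaces. Its classifying space $B\Line$ is the space of categories equivalent to $\vect$, and it acts on $\Rexf$ by $\bt$. We denote the quotient symmetric monoidal $\infty$-category by $\PRex$. Its objects are the finite categories, and its mapping spaces are the homotopy orbits
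\[
\PRex(\M,\N)=\big(\Rex[\M,\N]^{\simeq}\big)_{h\Line}.
\]
Equivalently, a morphism consists of a category $\Lambda$ equivalent to $\vect$ and an object of $\Lambda\bt\Rex[\M,\N]$. The fundamental group at a non-zero functor $G$ is $\operatorname{Aut}(G)/k^\times$.

\begin{definition}\label{defmf}
A \emph{$\xi$-modular functor} is a symmetric monoidal functor $\F:\Bord^\xi\to\PRex$.
\end{definition}

This is a projective field theory in the sense of \cite{Fre23}. By pullback, one obtains an extension of $\Bord^\xi$ by lines and a symmetric monoidal functor from this extension to $\Rexf$. The spaces of conformal blocks therefore carry projective representations of the $\xi$-mapping class groups, i.e.\ of the fundamental groups of the spaces of $\xi$-bordisms.

\section{Morita theory for finite categories}

In this section we show that finite categories over $k$ have neither non-trivial invertible objects nor non-trivial Azumaya algebras.

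\subsection{Invertible categories and bimodules}

\begin{lemma}\label{lempic}
Every $\bt$-invertible object $\Lambda\in\Rex$ is equivalent to $\vect$.
\end{lemma}

\begin{proof}
By invertibility, the evaluation $\Rex[\Lambda,\vect]\bt\Lambda\to\vect$ and the unit $\vect\to\End(\Lambda)$ are equivalences. The first fact gives $f:\Lambda\to\vect$ and $x\in\Lambda$ with $f(x)\neq0$. For any such pair, the second fact gives a natural isomorphism
\begin{equation}\label{eqpic}
f(y)\otimes x\cong y^{\oplus n},\qquad y\in\Lambda,
\end{equation}
with $n\geq1$. The algebra $R=\End(x)$ acts faithfully on the left hand functor, so it is finite-dimensional. Idempotents split in $\Lambda$, so after passing to a summand of $x$ we may assume that $R$ is local. By \eqref{eqpic}, every object is a summand of a power of $x$, and hence is a power of $x$.

For $r\in R$, naturality of \eqref{eqpic} shows that $r^{\oplus n}$ is conjugate, as a matrix over $R$, to the matrix $f(r)$ with entries in $k$. If $r$ lies in the radical, this forces $f(r)=0$ and hence $r=0$. Therefore $R=k$.
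\end{proof}

\begin{lemma}\label{lemmorita}
Let $\M$ and $\N$ be non-zero finite categories.
\begin{pnum}
\item The evaluation $\M^\vee\bt_{\End(\M)}\M\to\vect$ is an equivalence. Hence $\M$ is an invertible $(\End(\M),\vect)$-bimodule.
\item The assignment $\Lambda\mapsto\Lambda\bt\Rex[\M,\N]$ is an equivalence from $\Rex$ to $(\End(\N),\End(\M))$-bimodules. It identifies $B\Line$ with the space of invertible bimodules.
\end{pnum}
\end{lemma}

\begin{proof}
The functor in (i) becomes an equivalence after applying $\M\bt-$, because $\M\bt\M^\vee\simeq\End(\M)$. By (F2), it is a retract of this equivalence, and so it is an equivalence. Part (ii) follows from (i) and Lemma~\ref{lempic}.
\end{proof}

Conversely, if $\M$ is an invertible $(\CC,\vect)$-bimodule, then the action $\CC\to\End(\M)$ is an equivalence, as always in Morita theory.

\subsection{Tensor factors of endomorphism categories}

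\begin{proposition}\label{propbrauer}
Let $\CC$ and $\CC'$ be finite monoidal categories. Suppose that $\CC\bt\CC'\simeq\End(\N)$ as monoidal categories, for a non-zero finite category $\N$. Then $\CC\simeq\End(\M)$ as monoidal categories, for a non-zero finite category $\M$.
\end{proposition}

\begin{proof}
Choose a simple object $s\in\CC$. The right exact functor $-\otimes s$ has a right adjoint. Hence there is an internal endomorphism algebra $E\in\CC$ with $\CC(X,E)\cong\CC(X\otimes s,s)$. Let $\M$ be the left $\CC$-module category of right $E$-modules. It is finite, since it is the category of modules over a right exact monad on a finite category. Define $s'$, $E'$ and $\M'$ in the same way for $\CC'$.

The object $s\bt s'$ is simple. Its internal endomorphism algebra is $E\bt E'$, as one checks by mapping in objects of the form $X\bt X'$. The category of right $E\bt E'$-modules is $\M\bt\M'$.

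We compute this module category a second time. Write $\N$ as the category of modules over a basic algebra $R$. Then $s\bt s'$ corresponds to a one-dimensional bimodule $k_{\chi,\psi}$, for characters $\chi$ and $\psi$ of $R$. For every bimodule $X$,
\[
\Hom(X\otimes_Rk_{\chi,\psi},k_{\chi,\psi})\cong\Hom(X,k_{\chi,\chi}).
\]
Thus $E\bt E'$ corresponds to the quotient algebra $R/\ker\chi$ of the monoidal unit. Its right modules are the bimodules on which $R$ acts from the right through $\chi$. They form the tautological $\End(\N)$-module $\N$.

Let $f:\CC\to\End(\M)$ and $f':\CC'\to\End(\M')$ be the action functors. We have shown that
\[
f\bt f':\CC\bt\CC'\longrightarrow\End(\M)\bt\End(\M')\simeq\End(\M\bt\M')
\]
is an equivalence. Hence $f\bt\id_{\CC'}$ has a left inverse and $f\bt\id_{\End(\M')}$ has a right inverse. By (F2), $f$ is a retract of both. It therefore has a left and a right inverse.
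\end{proof}

\section{The passage from states to observables}\label{secobs}

For a symmetric monoidal $\infty$-category $\B$, we write $\B_*=\B_{\mathbf 1/}$ for its symmetric monoidal category of pointed objects.

\subsection{Surfaces as base points}

\begin{lemma}\label{lempointed}
There are symmetric monoidal equivalences $\Mfld^\xi\simeq\Bord^\xi_*$ and $\Rexf_*\simeq\PRex_*$.
\end{lemma}

\begin{proof}
The first equivalence is well known. An object of $\Bord^\xi_*$ is a bordism $\Sigma:\emptyset\to\partial\Sigma$. A morphism $\Sigma\to\Sigma'$ is a bordism $W$ together with an identification $W\circ\Sigma\cong\Sigma'$. By isotopy extension, the space of these data is the space of $\xi$-embeddings of $\Sigma$ into the interior of $\Sigma'$, with $W$ as the complement.

The functor $\Rexf_*\to\PRex_*$ is essentially surjective. The space of maps $(\M,m)\to(\N,n)$ in its source is the homotopy fiber over $n$ of the evaluation $\Rex[\M,\N]^\simeq\to\N^\simeq$ at $m$. This evaluation is $\Line$-equivariant, and passing to homotopy orbits on both sides does not change its homotopy fibers. The functor is therefore fully faithful. Its inverse sends $(\Lambda,x\in\Lambda\bt\M)$ to the pointed category $(\Lambda\bt\M,x)$.
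\end{proof}

A $\xi$-modular functor $\F$ thus induces a symmetric monoidal functor without anomaly,
\[
\hF:\Mfld^\xi\simeq\Bord^\xi_*\longrightarrow\PRex_*\simeq\Rexf_*\longrightarrow\Rexf.
\]
It sends $\Sigma$ to a category equivalent to $\F(\partial\Sigma)$, and the embedding $\emptyset\to\Sigma$ to the object $\F(\Sigma)$.

\begin{definition}
The \emph{disk algebra} $\A$ of $\F$ is the restriction of $\hF$ to $\Disk^\xi$. The counit of the adjunction in Section~\ref{secfh} is a symmetric monoidal transformation
\[
\Phi_\Sigma:\int_\Sigma\A\longrightarrow\hF(\Sigma),\qquad\Sigma\in\Mfld^\xi,
\]
which we call the \emph{comparison map}. It is natural in $\F$.
\end{definition}

The comparison map plays the role of the handlebody skein modules of \cite{BW22}.

\subsection{Pointed bimodules}\label{secbimod}
Let $\Mor$ be the Morita $\infty$-category of $\Rex_*$ \cite{Hau17,Sch14}. Its objects are monoidal categories and its morphisms are pointed bimodules. By definition, an $n$-simplex consists of algebras $\CC_0,\dots,\CC_n$, pointed bimodules $X_{ji}$ for $i<j$, and coherent balanced composition maps that exhibit $X_{li}$ as $X_{lj}\bt_{\CC_j}X_{ji}$.

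Let $\B$ be a symmetric monoidal $\infty$-category with duals. It is enriched over itself, with morphism objects $S'\otimes S^\vee$ \cite[Section~7.4]{GH15}. A morphism $f:S\to S'$ is a base point of $S'\otimes S^\vee$, so it defines an object $e(f)\in\B_*$. Enriched composition gives maps $e(g)\otimes e(f)\to e(gf)$ in $\B_*$.

A chain $S_0\to\dots\to S_n$ therefore yields algebras $e(S_i):=e(\id_{S_i})$, bimodules between them, and coherent balanced composition maps. Since these come from the self-enrichment, they are natural in the chain and in $\B$, and compatible with monoidal products.

We call a symmetric monoidal functor $H:\B_*\to\Rex$ \emph{excisive} if
\[
He(g)\bt_{He(S')}He(f)\longrightarrow He(gf)
\]
is an equivalence for all $f:S\to S'$ and $g:S'\to S''$. Applying such an $H$ to the above data gives simplices of $\Mor$, and hence a symmetric monoidal functor
\[
Z_H:\B\longrightarrow\Mor,\qquad S\longmapsto He(S),\qquad f\longmapsto He(f).
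\]
The construction is natural in $H$ and has two further properties.
\begin{enumerate}[label=(Z\arabic*),itemsep=0pt,topsep=2pt]
\item For a symmetric monoidal functor $G:\B'\to\B$, we have $Z_{H\circ G_*}\simeq Z_H\circ G$. This is the naturality of the self-enrichment.
\item The functor $H$ is the composite of $(Z_H)_*$ with the functor $\Mor_*\to\Rex$ that sends a pointed module to its underlying category and a pointed bimodule $(X,x)$ to the functor $x\bt-$. Indeed, for $f:\mathbf 1\to S$ the object $e(f)$ is $f$ itself, and enriched composition with the base point of $e(g)$ is $g$.
\end{enumerate}

For $\B=\Bord^\xi$, the algebra $e(S)$ is the cylinder on $S$ with the stacking product. The bimodule $e(W)$ is the surface $W$, on which the cylinders act through collars. Factorization homology is therefore excisive. We write $Z_\A:\Bord^\xi\to\Mor$ for the resulting functor. It sends $S$ to $\CC_S$ and $W$ to $(\int_W\A,\OO_W)$, and it is the top layer of the field theory of \cite[Section~4.1]{Lur09} and \cite{Sch14}.

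Next let $\B=\PRex_{\neq0}$ be the full subcategory of non-zero finite categories. The forgetful functor $\B_*\to\Rex$ provided by Lemma~\ref{lempointed} is excisive by Lemma~\ref{lemmorita}(i). We obtain a symmetric monoidal functor
\[
\Obs:\PRex_{\neq0}\longrightarrow\Mor.
\]
It sends $\M$ to $\End(\M)$ and a morphism $(\Lambda,x)$ to the pointed bimodule $(\Lambda\bt\Rex[\M,\N],x)$.

\begin{proposition}\label{propobs}
The functor $\Obs$ is the inclusion of a symmetric monoidal subcategory. Its objects are those equivalent to $\End(\M)$ for a non-zero finite category $\M$. Its morphisms are the pointed bimodules whose underlying bimodule is invertible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemmorita}(ii), the pointed $(\End(\N),\End(\M))$-bimodules with invertible underlying bimodule form the space of pairs $(\Lambda\in B\Line,\ x\in\Lambda\bt\Rex[\M,\N])$. This space is $\PRex(\M,\N)$. Thus $\Obs$ is, on mapping spaces, the inclusion of the stated components.

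An equivalence in $\Mor$ has an invertible underlying bimodule. So an equivalence between objects in the image lies in the image, and so does its inverse.
\end{proof}

In particular, a symmetric monoidal functor to $\Mor$ factors through $\Obs$ as soon as its values on objects and morphisms are of this form. The factorization is then unique up to contractible choice.

\section{Construction and classification of modular functors}

\subsection{Invertibility is detected by the disk}

\begin{lemma}\label{lemsurgery}
Let $\xi$ be spherical, and let $Z$ be a symmetric monoidal functor from the homotopy category of $\Bord^\xi$ to an ordinary symmetric monoidal category. If $Z(D)$ is invertible, then $Z(W)$ is invertible for every bordism $W$.
\end{lemma}

\begin{proof}
Use $Z(D)$ to identify $Z(S_0)$ with the monoidal unit. Bordisms between disjoint unions of copies of $S_0$ are then sent to scalars, i.e.\ to elements of the commutative monoid of endomorphisms of the unit.

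The disk $D'$ embeds into the cylinder on $S_0$. Cutting it out exhibits the scalar $Z(D')$ as a factor of $1$, so $Z(D')$ is invertible. Since $\xi$-disks are unique, $Z$ inverts all elementary bordisms of index $0$ and $2$.

Moreover, $Z(D\circ D')$ is an invertible scalar multiple of the identity of $Z(S_0)$. Suppose that a bordism $W$ contains the cylinder on $S_0$, and that $W'$ is obtained by replacing this cylinder with $D\circ D'$. It follows that
\begin{equation}\label{eqsurgery}
Z(W')\ \text{and}\ Z(W)\ \text{differ by an invertible scalar.}
\end{equation}

Now let $V:S\to S'$ be elementary of index $1$. Let $\bar V$ be its mirror image, so far without $\xi$-structure. In the union of $V$ and $\bar V$ along $S'$, the cocore of the handle and its mirror image form a two-sided circle $c$. Surgery along $c$ produces the cylinder $S\times[0,1]$.

Let $C$ be an annular neighborhood of $c$. Then $C\cap V$ is a disk, and $V\cup\bar V$ deformation retracts onto $V\cup C$. The $\xi$-disk $C\cap V$ admits a $\xi$-embedding into $D$. After an isotopy, it extends to an embedding of $C$ as a round annulus in $D$. We pull back the $\xi$-structure to $C$. This extends the $\xi$-structure of $V$ over $V\cup C$, and hence over $V\cup\bar V$.

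In this way $\bar V$ becomes a $\xi$-bordism $S'\to S''$, and $C$ becomes a cylinder on $S_0$. By \eqref{eqsurgery}, $Z(\bar V)Z(V)$ agrees up to an invertible scalar with the value of a cylinder, so it is invertible. The bordism $\bar V$ is again elementary of index $1$, so the same argument gives $Z(\bar V)$ a left inverse. Hence $Z(\bar V)$ is invertible, and so is $Z(V)$.

By Morse theory, every bordism is a composite of cylinders and elementary bordisms.
\end{proof}

\subsection{Existence}
To treat non-spherical structures, we observe that a rigid braided category always comes with a spherical one.

\begin{lemma}\label{lemspin}
Every braided finite tensor category is canonically an algebra for the tangential structure $B\mathrm{Spin}(2)\to BO(2)$.
\end{lemma}

\begin{proof}
Write $c^2$ for the double braiding. Let $u_X,u'_X:X\to X^{\vee\vee}$ be the Drinfeld isomorphisms of the braiding and of its mirror. By \cite[Section~8.9]{EGNO15},
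\[
u_X\otimes u_Y=u_{X\otimes Y}\circ c^2,\qquad u'_X\otimes u'_Y=u'_{X\otimes Y}\circ(c^2)^{-1}.
\]
Thus $\vartheta=u^{-1}u'$ satisfies $\vartheta_{X\otimes Y}=(c^2)^2\circ(\vartheta_X\otimes\vartheta_Y)$. It trivializes the action of two full rotations.

In terms of \eqref{eqfixed}, this is a lift to $\mathfrak E_{hO(2)}$ over the $2$-skeleton of $B\mathrm{Spin}(2)\simeq\mathbb{CP}^\infty$. All other cells have dimension at least $4$, and $\mathfrak E$ has no homotopy above degree $2$. The lift therefore extends uniquely.
\end{proof}

\begin{proposition}\label{propexist}
Let $\xi$ be arbitrary and $\A$ a non-degenerate $\xi$-algebra.
\begin{pnum}
\item For every bordism $W$, the bimodule $\int_W\A$ is invertible.
\item For every $S\in\Bord^\xi$, there is a non-zero finite category $\N_S$ with $\CC_S\simeq\End(\N_S)$ as monoidal categories.
\item There is a $\xi$-modular functor $\F_\A$, unique up to contractible choice, with $\Obs\circ\F_\A\simeq Z_\A$. It satisfies $\hF_\A\simeq\int_{(-)}\A$, naturally in $\A$.
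\end{pnum}
\end{proposition}

\begin{proof}
For (i) and (ii) we first reduce to the spherical case. Let $B_\A$ be the component of $\mathfrak E_{hO(2)}$ that contains the underlying braided category of $\A$, and let $\xi_\A:B_\A\to BO(2)$ be the projection. By \eqref{eqfixed}, $\A$ is the restriction of the tautological $\xi_\A$-algebra along a map $B\to B_\A$ over $BO(2)$. Factorization homology is compatible with this restriction. By Lemma~\ref{lemspin}, the spin structure on $\mathbb S^2$ induces a $\xi_\A$-structure. We may therefore assume that $\xi$ is spherical.

Let $Z$ be obtained from $Z_\A$ by forgetting base points and passing to homotopy categories. By Proposition~\ref{propbjss}, the action $\CC_{S_0}\to\End(\A)$ is an equivalence. By Lemma~\ref{lemmorita}(i), the bimodule $Z(D)=\A$ is invertible. Lemma~\ref{lemsurgery} now gives (i).

Apply (i) to the coevaluation bordism $\emptyset\to S\sqcup\bar S$. Its factorization homology $\N$ is finite, and it is an invertible $(\CC_S\bt\CC_{\bar S},\vect)$-bimodule. Hence $\N\neq0$ and $\CC_S\bt\CC_{\bar S}\simeq\End(\N)$. Proposition~\ref{propbrauer} gives (ii).

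By (i), (ii) and Proposition~\ref{propobs}, the functor $Z_\A$ factors uniquely through $\Obs$. This defines $\F_\A$. By (Z1) we have $Z_{\hF_\A}\simeq\Obs\circ\F_\A\simeq Z_\A$, and (Z2) gives $\hF_\A\simeq\int_{(-)}\A$.
\end{proof}

\subsection{The non-degeneracy of the braiding}
For unimodular finite ribbon categories and oriented surfaces, the analogue of the next statement is proved in \cite{Woi25} by means of admissible skein modules. The following argument is two-dimensional.

\begin{proposition}\label{propnondeg}
Let $\F$ be a $\xi$-modular functor whose disk algebra $\A$ is a finite tensor category. Then the braiding of $\A$ is non-degenerate.
\end{proposition}

\begin{proof}
A point in the fiber of $\xi$ turns framed surfaces into $\xi$-surfaces, so it suffices to use framed ones. Take two round annuli $C$ and $U$ in the plane that cross each other in two squares. Identify them along only one of these squares, which we call $Q$. The result is a framed one-holed torus $T$.

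Both $C$ and $U$ are isomorphic to $e(S_0)$. In particular, $\Phi_U$ is the action functor $\CC_{S_0}\to\End(\A)$. We will show that it is faithful.

Let $L$ be the band $U\setminus Q$, so that $U=Q\cup L$ and $T=C\cup L$. The ends of $L$ lie on the two different boundary circles of $C$. Excision and the naturality of $\Phi$ give a square
\[
\begin{tikzcd}[column sep=large]
\int_Q\A\bt_{\A\bt\A}\int_L\A\simeq\int_U\A \ar[r,"\Phi_U"]\ar[d,"\lambda\bt\id"'] & \hF(U)\ar[d]\\
\hF(C)\bt_{\A\bt\A}\int_L\A\ar[r,"\gamma"] & \hF(T)
\end{tikzcd}
\]
that commutes up to isomorphism. Here $\lambda$ is induced by $Q\subset C$, and $\gamma$ by the embeddings of $C$ and $L$ into $T$.

We have $\hF(C)\simeq\F(S_0)\bt\F(\bar S_0)\simeq\End(\A)$, with the identity functor as base point. Under this identification, $\lambda$ is $X\mapsto X\otimes-$, which is faithful. By (F3), the left vertical functor is faithful.

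We claim that $\gamma$ is an equivalence. The two copies of $\A$ act on the two factors of $\hF(C)\simeq\A\bt\F(\bar S_0)$, and the action on the first factor is the regular one. The category $\int_L\A$ is free of rank one over each of the two copies. Hence
\[
j:\F(\bar S_0)\longrightarrow\hF(C)\bt_{\A\bt\A}\textstyle\int_L\A,\qquad m\longmapsto(I\bt m)\bt I,
\]
is an equivalence. The composite $\gamma\circ j$ is, up to a line, the value of $\F$ on the pair of pants $T\setminus C$ with the disk $D$ glued to its incoming circle $S_0$. This bordism is a cylinder. So $\gamma\circ j$ is an equivalence, which proves the claim.

It follows that $\Phi_U$ is faithful. By Proposition~\ref{propbjss}, applied to morphisms between free modules, the Drinfeld map induces an injection $\A(X,\mathbb F)\to\A(X,\mathbb A)$ for all $X$. It is therefore a monomorphism. The objects $\mathbb F$ and $\mathbb A$ are dual, so they have the same length. Hence the Drinfeld map is an isomorphism, and the braiding is non-degenerate.
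\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{propunique}
Let $\xi$ be spherical and $\F$ a $\xi$-modular functor whose disk algebra $\A$ is a finite tensor category. Then all categories $\F(S)$ are non-zero, and the comparison map $\Phi$ is an equivalence.
\end{proposition}

\begin{proof}
By Proposition~\ref{propnondeg}, we can apply Proposition~\ref{propexist} to $\A$. The plan is to divide $\F$ by $\F_\A$ and to show that the quotient is trivial.

The monoidal functor $\Phi_{e(S)}:\CC_S\to\End(\F(S))$ makes $\F(S)$ a module over $\CC_S\simeq\End(\N_S)$. By Lemma~\ref{lemmorita}, we can write
\[
\F(S)\simeq\N_S\bt\Lambda(S)
\]
as $\CC_S$-modules, with $\Lambda(S)\in\Rex$. For a bordism $W:S\to S'$, the bimodule functor $\Phi_{e(W)}$ is adjoint to a $\CC_{S'}$-module functor
\[
\Psi_W:\int_W\A\bt_{\CC_S}\F(S)\longrightarrow\F(S'),
\]
which is well defined up to isomorphism. Since $\Phi$ is natural and symmetric monoidal, the functors $\Psi_W$ are compatible with composition and disjoint union up to isomorphism.

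By Proposition~\ref{propexist}(i) and Lemma~\ref{lemmorita}(ii), there are module equivalences
\[
\int_W\A\bt_{\CC_S}\N_S\simeq\N_{S'},\qquad\N_S\bt\N_{S'}\simeq\N_{S\sqcup S'}.
\]
They are unique up to isomorphism because $\Line$ is connected. Hence $\Psi_W\cong\id_{\N_{S'}}\bt\Lambda(W)$ for a functor $\Lambda(W):\Lambda(S)\to\Lambda(S')$ that is unique up to isomorphism. By the same uniqueness, $\Lambda$ is a symmetric monoidal functor from the homotopy category of $\Bord^\xi$ to that of $\Rex$.

For a bordism $\Sigma$ with empty source, we have $\Psi_\Sigma=\Phi_\Sigma$. The functor $\Phi_D$ is an equivalence by the definition of $\A$, so $\Lambda(D)$ is invertible. By Lemma~\ref{lemsurgery}, every $\Lambda(W)$ is invertible. Hence every $\Phi_\Sigma$ is an equivalence. In particular, $\End(\F(S))\simeq\CC_S$ is non-zero.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thmmain}
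Let $\xi$ be a tangential structure.
\begin{pnum}
\item If the disk algebra of a $\xi$-modular functor is a finite tensor category, then its braiding is non-degenerate.
\item Every $\xi$-algebra $\A$ that is a finite tensor category with non-degenerate braiding is the disk algebra of a canonical $\xi$-modular functor $\F_\A$. For every compact $\xi$-surface $\Sigma$, there is an equivalence $\int_\Sigma\A\simeq\F_\A(\partial\Sigma)$ that sends $\OO_\Sigma$ to $\F_\A(\Sigma)$.
\item If $\mathbb S^2$ admits a $\xi$-structure, these constructions are mutually inverse equivalences of spaces
\[
\left\{\begin{array}{c}\text{$\xi$-modular functors whose disk}\\ \text{algebra is a finite tensor category}\end{array}\right\}
\simeq
\left\{\begin{array}{c}\text{non-degenerate braided}\\ \text{finite tensor categories}\end{array}\right\}^{h\Omega B}.
\]
\end{pnum}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{propnondeg}, and part (ii) is Proposition~\ref{propexist}(iii). The latter also shows that the disk algebra of $\F_\A$ is $\A$, naturally in $\A$.

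For (iii), the right hand side is the space of non-degenerate $\xi$-algebras by \eqref{eqfixed}. Let $\F$ be a point of the left hand side with disk algebra $\A$. By Proposition~\ref{propunique} and (Z1), we have equivalences
\[
\Obs\circ\F_\A\simeq Z_\A\xrightarrow{\ \Phi\ }Z_{\hF}\simeq\Obs\circ\F,
\]
natural in $\F$. By Proposition~\ref{propobs}, composition with $\Obs$ is an inclusion of components on spaces of symmetric monoidal functors. Hence $\F_\A\simeq\F$, naturally in $\F$.
\end{proof}

\begin{example}[Failure of uniqueness for framings]\label{exframed}
The boundary circles of a compact framed surface $\Sigma$ have winding numbers whose sum is $\chi(\Sigma)$. Let $v(\Sigma)$ be minus the sum of those winding numbers that differ from $\pm1$. Circles that are glued together have opposite winding numbers, so $v$ is additive under composition and disjoint union. It vanishes on cylinders.

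Suppose that $\Sigma$ is connected of genus $g$, with $p$ circles of winding number $1$ and $o$ circles of winding number different from $\pm1$. Then $v(\Sigma)=2g+2p+o-2$. This could only be negative for $g=p=0$ and $o\leq1$, and these cases contradict the formula for $\chi(\Sigma)$. Thus $v\geq0$.

We obtain a framed modular functor by sending every circle to $\vect$, and a bordism to the identity if $v=0$ and to the zero functor otherwise. Its disk algebra is $\vect$. It vanishes on the pair of pants with winding numbers $0,-2,1$, so it is not equivalent to the trivial modular functor $\F_\vect$.
\end{example}

\section{The Heisenberg picture and applications}

\subsection{Skein algebras and moduli algebras}
Let $\Sigma$ be connected with boundary $S_0$. An interval in the boundary gives an action of $\A$ on $\int_\Sigma\A$. The \emph{moduli algebra} is $\mathfrak a_\Sigma=\END(\OO_\Sigma)\in\A$ \cite{BZBJ18}.

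\begin{theorem}\label{thmheis}
Let $\xi$ be arbitrary and $\A$ a non-degenerate $\xi$-algebra.
\begin{pnum}
\item For a closed $\xi$-surface $\Sigma$, there is an algebra isomorphism $\SkAlg_\A(\Sigma)\cong\End_k\F_\A(\Sigma)$ that is equivariant for the $\xi$-mapping class group. If $\F_\A(\Sigma)\neq0$, it is the unique simple module over the skein algebra, and equivariance determines its projective mapping class group action.
\item Let $\Sigma$ be connected with boundary $S_0$ and first Betti number $b$. Then $\mathfrak a_\Sigma\cong\F_\A(\Sigma)\otimes\F_\A(\Sigma)^\vee$ as algebras in $\A$, and $\FPdim(\F_\A(\Sigma))^2=\FPdim(\A)^b$.
\end{pnum}
\end{theorem}

\begin{proof}
For closed $\Sigma$, the morphism $\F_\A(\Sigma)\in\PRex(\vect,\vect)$ is by construction the pair $(\int_\Sigma\A,\OO_\Sigma)$, naturally in $\Sigma$. Taking endomorphisms of the base point gives the equivariant isomorphism. A non-zero matrix algebra has one simple module, and its automorphism group is the projective linear group of that module. This proves (i).

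The equivalence $\int_\Sigma\A\simeq\F_\A(S_0)=\A$ is linear over $\CC_{S_0}$, and hence over the copy of $\A$ given by a boundary interval. It therefore preserves internal endomorphism algebras. This gives the isomorphism in (ii).

Present $\Sigma$ as a disk with $b$ bands. By Section~\ref{secfh}, the object $\mathfrak a_\Sigma$ is the image of the product of the $b$ canonical algebras under the functor $\A^{\bt2b}\to\A$ given by acting on the unit of the disk. This functor is an iterated tensor product composed with monoidal or anti-monoidal equivalences, so it preserves Frobenius-Perron dimensions. Hence $\FPdim(\mathfrak a_\Sigma)=\FPdim(\A)^b$.
\end{proof}

\begin{remark}
For a modular category and a closed oriented surface, Lyubashenko's representation has the same characterization by \cite{Woi25}. It therefore agrees with $\F_\A(\Sigma)$.
\end{remark}

\subsection{Non-orientable surfaces}
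Let $\xi$ be the identity of $BO(2)$. Since $O(2)=SO(2)\rtimes\mathbb Z_2$, a $\xi$-algebra is a balanced braided category with a homotopy fixed point structure for $\A\mapsto\bar\A$. This is what we called a reflection structure. It includes a balanced braided equivalence $R:\bar\A\to\A$, so that $\theta_{RX}=R(\theta_X^{-1})$.

\begin{theorem}\label{thmunor}
Let $\A$ be a modular category. Unoriented modular functors with underlying balanced braided category $\A$ are equivalent to reflection structures on $\A$. A reflection structure determines an object $\kappa\in\A$, unique up to isomorphism, with the following properties:
\begin{pnum}
\item The space of conformal blocks of a sphere with $c$ crosscaps and $n$ boundary circles labeled by $X_1,\dots,X_n$ is $\A(X_1\otimes\dots\otimes X_n\otimes\kappa^{\otimes c},I)^*$.
\item The moduli algebra of the M\"obius strip is $\kappa\otimes\kappa^\vee$, and $\FPdim(\kappa)^2=\FPdim(\A)$.
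\item The twist satisfies $\theta_\kappa=\pm\id_\kappa$.
\end{pnum}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thmmain}(iii) by taking homotopy fibers over $\A$ in the space of balanced braided categories. Define $\kappa$ as the value of $\F_\A$ on the M\"obius strip. Then (ii) is Theorem~\ref{thmheis}(ii) with $b=1$.

For (i), the right exact functor $\F_\A(D')$ has the form $\A(-,K)^*$ for some $K\in\A$. The cylinder with two incoming circles is therefore sent to
\[
X\bt Y\longmapsto\A(X\otimes Y,K)^*\cong\A(X,K\otimes Y^\vee)^*.
\]
Its two boundary Dehn twists are isotopic. So $\theta_{K\otimes Y^\vee}=t\cdot\id_K\otimes\theta_Y^\vee$ for a scalar $t$ that does not depend on $Y$. Setting $Y=I$ gives $\theta_K=t\cdot\id_K$. Since $\theta_Y^\vee=\theta_{Y^\vee}$, the balancing identity shows that $K$ double braids trivially with all objects. Hence $K$ is a sum of copies of $I$. The cylinder is a perfect pairing, so $Y\mapsto K\otimes Y^\vee$ is an anti-equivalence, and $K\cong I$. Now (i) follows by gluing $c$ M\"obius strips and the disk $D'$ to a disk with $n+c$ holes.

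For (iii), the Dehn twist along the boundary of the M\"obius strip is isotopic to the identity relative to the boundary \cite{Eps66}. Hence $\theta_\kappa$ is trivial in $\operatorname{Aut}(\kappa)/k^\times$, say $\theta_\kappa=\varepsilon\cdot\id_\kappa$. The M\"obius strip has a diffeomorphism that reflects its boundary, so $R\kappa\cong\kappa$. The relation $\theta_{R\kappa}=R(\theta_\kappa^{-1})$ gives $\varepsilon=\varepsilon^{-1}$.
\end{proof}

Part (ii) is an obstruction. For example, the pointed modular category over $\mathbb C$ for the quadratic form $x\mapsto e^{2\pi ix^2/5}$ on $\mathbb Z_5$ is equivalent to its mirror through $x\mapsto2x$. It has no reflection structure, because $5$ is not a square.

\begin{example}[Orientation covers]
For a modular category $\mathcal D$, the flip is a reflection structure on $\A=\mathcal D\bt\bar{\mathcal D}$. Let $\widetilde\Sigma$ be the orientation cover of $\Sigma$. Then $\int_\Sigma\A\simeq\int_{\widetilde\Sigma}\mathcal D$, because both sides satisfy excision and agree on disks. For closed $\Sigma$, we recover Lyubashenko's space for $\widetilde\Sigma$.
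\end{example}

\begin{example}[Doubles of finite group schemes]
Let $H$ be a finite-dimensional cocommutative Hopf algebra. Its Drinfeld double $H^*\rtimes H$ is factorizable. Its Drinfeld element $u$ is central and defines a balancing. Let $\sigma$ act as the antipode on $H^*$ and as the identity on $H$. Then $\sigma$ is an involutive algebra map that reverses the coproduct and inverts both the $R$-matrix and $u$. It is therefore a reflection structure, in the model of $\bar\A$ with the opposite monoidal product.

Theorem~\ref{thmmain} gives an unoriented modular functor for every such $H$. In positive characteristic, this includes the non-semisimple doubles of modular group algebras and of restricted enveloping algebras.
\end{example}

\subsection{Spin surfaces and surfaces with principal bundles}
Lemma~\ref{lemspin} and Theorem~\ref{thmmain} give the following result, for which no pivotal structure is needed.

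\begin{corollary}\label{corspin}
Every non-degenerate braided finite tensor category is the disk algebra of a canonical spin modular functor. In particular, every finite-dimensional factorizable Hopf algebra gives a consistent system of projective representations of the spin mapping class groups, for even and odd spin structures alike.
\end{corollary}

Finally, let $G$ be any discrete group. The tangential structure $BSO(2)\times BG\to BO(2)$ is spherical, and its algebras are balanced braided categories with a $G$-action.

\begin{corollary}
Let $\A$ be a modular category. Modular functors on oriented surfaces with principal $G$-bundles that have underlying balanced braided category $\A$ are equivalent to actions of $G$ on $\A$ by balanced braided autoequivalences.
\end{corollary}

Thus an action alone determines the twisted sectors and all twisted spaces of conformal blocks. One does not have to choose a $G$-crossed braided extension of $\A$, or to know that one exists.

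\end{document}
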